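\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{amsfonts}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Generic regularity for nonlocal parabolic obstacle problems]{Generic regularity of free boundaries for nonlocal parabolic obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
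We study the singular set of the free boundary in the parabolic obstacle problem $\min\{\partial_tu-Lu,\,u-\varphi\}=0$, where $L$ is a stable operator of order $2s$, for instance $L=-(-\Delta)^s$.

We prove that, for all $s\in(0,1)$ and all smooth, rapidly decaying obstacles in dimension $n\le3$, the free boundary has no singular points at almost every time. For $s<1/2$ this holds up to dimension $4$. For $s\le 1/2$ we also prove that, in every dimension, the singular points corresponding to a generic obstacle are isolated in space-time and of Morse type. Both results rest on a classification of singular points, valid for all $s$ and $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The subject of this paper is the free boundary in the nonlocal parabolic obstacle problem
\begin{equation}\label{eq.main}
\left\{\begin{array}{rcll}
\min\{\de_tu-Lu,\ u-\varphi\}&=&0&\textrm{in }(0,\infty)\times\R^n\\
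u(0,\cdot)&=&\varphi&\textrm{in }\R^n.
\end{array}\right.
\end{equation}
The operator is
\begin{equation}\label{eq.L}
Lu(x)=\textrm{P.V.}\int_{\R^n}\bigl(u(x+y)-u(x)\bigr)K(y)\,dy,\qquad K(y)=\frac{a(y/|y|)}{|y|^{n+2s}},
\end{equation}
with $s\in(0,1)$ and $a\in C^\infty(S^{n-1})$ even and positive. When $s=1/2$ we take $a$ constant, only in order to quote a result of \cite{FRS23}. The obstacle $\varphi$ belongs to the Schwartz space $\Sch$.

Problem \eqref{eq.main} describes the optimal stopping of a stable L\'evy process in finite time, and it is the model case for the pricing of American options with jumps; see \cite{CT04,CF13}. The derivative $\de_tu$ is the temperature in the one-phase fractional Stefan problem \cite{DEV21}.

The solution is nondecreasing in time. Hence
\[\{u>\varphi\}=\{t>\Gamma(x)\},\qquad \Gamma(x):=\sup\{t\ge0: u(t,x)=\varphi(x)\}\in[0,\infty].\]
We call a point $(t_0,x_0)$ of the free boundary $\de\{u>\varphi\}$, with $t_0>0$, \emph{regular} if $\Gamma$ is $C^1$ near $x_0$ and $\nabla\Gamma(x_0)\neq0$. Near such a point, the free boundary is a $C^1$ hypersurface of $\R^n$ moving with finite speed. All other free boundary points with $t_0>0$ are \emph{singular}. We denote the set of singular points by $\Sigma$, and put
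\[\Sigma_t=\{x:(t,x)\in\Sigma\},\qquad \mathcal T=\{t>0:\Sigma_t\neq\emptyset\}.\]

The regularity of solutions to \eqref{eq.main} was studied by Caffarelli and Figalli \cite{CF13}, and later in \cite{ACM18,RT24,FRS23,ACM26}. On the free boundary, the main results are the following.
\begin{itemize}
\item[(a)] For $s\ge1/2$, at each free boundary point either $u-\varphi$ vanishes to order $2-\eps$ for all $\eps>0$, or the free boundary is $C^{1,\alpha}$ nearby. This is due to Barrios, Figalli and Ros-Oton \cite{BFR18} for the fractional Laplacian with $s>1/2$, and to Figalli, Ros-Oton and Serra \cite{FRS23} in the remaining cases.
\item[(b)] For $s>1/2$, Ros-Oton and Vivas \cite{RV18} proved higher-order boundary estimates for $\de_t-L$, and suggested using their method to improve the regularity of the free boundary. Kukuljan \cite{Ku22} then showed that the $C^{1,\alpha}$ pieces in (a) are $C^{2,\alpha}$.
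\item[(c)] For $s<1/2$, Ros-Oton and Torres-Latorre \cite{RT24} proved that $\Gamma\in C^{1,\alpha}$ and that $\HH^{n-1}(\Sigma_t)=0$ for a.e. $t$.
\end{itemize}

These results leave a basic question open: is the free boundary actually regular at a typical time? Singular points cannot be avoided altogether, since one appears each time that a component of the contact set vanishes or a hole opens in it. However, (c) does not exclude singular points at every time, even in the plane, and for $s\ge1/2$ we know of no published estimate on the size of $\Sigma_t$.

For the classical Stefan problem, which corresponds to $L=\Delta$, the question was answered in $\R^3$ by Figalli, Ros-Oton and Serra \cite{FRS24}: the set of singular times has dimension at most $1/2$. See \cite{FRS20,FR21,FT23} for generic regularity in the obstacle and Signorini problems, and \cite{MR26} for recent work on the local parabolic problem. The proof in \cite{FRS24} depends on monotonicity formulas of Almgren type, and no such formula is known for $\de_t+(-\Delta)^s$.

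Our first result answers the question for \eqref{eq.main} in the physical dimensions, for every $s$ and every obstacle.

\begin{thm}\label{thm.time}
Let $s\in(0,1)$, let $L$ be as in \eqref{eq.L}, $\varphi\in\Sch$, and let $u$ be the solution of \eqref{eq.main}. If $n\le3$, or if $n\le4$ and $s<1/2$, then
\[\Sigma_t=\emptyset\qquad\textrm{for almost every }t>0.\]
More generally, let $\kappa=2$ if $s\ge1/2$ and $\kappa=3$ if $s<1/2$. Then $\dim_\HH\mathcal T\le(n-1)/\kappa$ and, if $n\ge\kappa+1$,
\[\HH^{n-1-\kappa}(\Sigma_t)=0\qquad\textrm{for almost every }t>0.\]
\end{thm}

In particular, for $n\le3$ and $s>1/2$, the regularity given by (a) and (b) holds on the whole free boundary at almost every time; see Lemma \ref{lem.C1}.

The second result holds in all dimensions. A singular point $(t_0,x_0)$ is of \emph{Morse type} if
\[\Gamma(x_0+x)=t_0+Ax\cdot x+o(|x|^2)\]
for some invertible symmetric matrix $A$.

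\begin{thm}\label{thm.generic}
Let $s\in(0,1/2]$, $n\ge1$, and let $L$ be as in \eqref{eq.L}. For each compact set $\KK\subset(0,\infty)\times\R^n$ there is an open and dense set of obstacles $\varphi\in\Sch$ for which $\Sigma\cap\KK$ consists of finitely many points, all of Morse type. In particular, $\Sigma$ is discrete for a residual set of obstacles.
\end{thm}

The conclusion cannot be improved to $\Sigma=\emptyset$, because strict local extrema of $\Gamma$ persist under perturbations. If $\int\varphi>0$, then $L\varphi>0$ outside a ball and the free boundary stays in that ball. A generic obstacle of this kind therefore has only finitely many singular times in each compact subset of $(0,\infty)$.

Both theorems are based on the following description of singular points.

\begin{thm}\label{thm.structure}
Let $s\in(0,1)$, $n\ge1$, let $L$ be as in \eqref{eq.L}, and $\varphi\in\Sch$. Then $U=\{0<\Gamma<\infty\}$ is open, $\Gamma$ is $C^1$ and locally semiconcave in $U$, and $\Sigma$ is the graph of $\Gamma$ over
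\[Z=\{x\in U:\nabla\Gamma(x)=0\}.\]
At each $(t_0,x_0)\in\Sigma$, exactly one of the following holds.
\begin{itemize}
\item[(i)] $\Gamma(x_0+x)=t_0+q(x)+o(|x|^k)$, where $q\not\equiv0$ is a homogeneous polynomial of some degree $k\ge2$.
\item[(ii)] $\Gamma(x_0+x)=t_0+O(|x|^k)$ for all $k$.
\item[(iii)] $s>1/2$ and $\limsup_{x\to0}|x|^{-2s}\bigl(t_0-\Gamma(x_0+x)\bigr)>0$.
\end{itemize}
The points $x_0$ of types {\rm(i)} and {\rm(iii)} are covered by countably many Lipschitz hypersurfaces of $\R^n$. The times $t_0$ at which {\rm(ii)} occurs form a set of Hausdorff dimension zero.
\end{thm}

\begin{rem}
We do not know whether $\mathcal T$ is a null set for every obstacle in higher dimensions, nor whether Theorem \ref{thm.generic} holds for $s>1/2$. The main difficulty in the second question is alternative (iii), which we neither exclude nor show to occur.
\end{rem}

The proofs use no monotonicity formula and no extension problem. The starting point is that, because of the long jumps, a change of size $\eps$ in the data is dominated by a time shift of size $C\eps$. Combined with scaling, and with the convexity of the solution as a function of the data, this shows that $\Gamma$ is semiconcave.

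At a singular point there are then two cases. If $\Gamma$ oscillates by less than $\eps_0r^{2s}$ in all small balls $B_r$, then at scale $r$ the free boundary is close to the zero set of a function which is smooth in $x$, and which is determined by the values of the solution outside $B_{4r}$. This leads to polynomial expansions. Otherwise we do not try to identify a blow-up. We show instead that some second derivative of $u-\varphi$ has a large mass, and the maximum principle then forces the nearby singular points into one Lipschitz hypersurface. For Theorem \ref{thm.generic}, we tilt the obstacle independently in many small balls.

\begin{rem}
Several ingredients have well-known predecessors. Semiconvexity of solutions and cones of monotonicity are used in \cite{CF13,BFR18,RT24}, and the use of scaling to control time derivatives goes back at least to \cite{BC81}. Step 3 of Proposition \ref{prop.nonflat} is a parabolic version of the almost-positivity argument of \cite{CRS17}. Lemma \ref{lem.sard} is a borderline Sard lemma as in \cite{Ba93,Mo01}, and we use it in the way similar lemmas are used in \cite{FRS20,FRS24}. The counting in Section \ref{sec5} is in the spirit of quantitative transversality \cite{Yo83}.
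\end{rem}

In Section \ref{sec2} we prove the semiconcavity of $\Gamma$. Section \ref{sec3} contains the three main propositions. Theorems \ref{thm.structure} and \ref{thm.time} are proved in Section \ref{sec4}, and Theorem \ref{thm.generic} in Section \ref{sec5}. Two auxiliary lemmas are proved in the Appendix.

\section{A semiconcavity estimate for the free boundary}\label{sec2}

We work with
\[v=u-\varphi,\qquad f=-L\varphi,\qquad \omega_r(x)=(r^2+|x|^2)^{-\frac{n+2s}2},\qquad\omega=\omega_1,\]
and we write $\KK_R=[1/R,R]\times\overline{B_R}$ for $R\ge2$. Since $\varphi\in\Sch$,
\begin{equation}\label{eq.decay}
|D^jf(x)|\le C_j(1+|x|)^{-j}\omega(x)\qquad\textrm{for all }j\ge0.
\end{equation}
We may assume $\varphi\not\equiv0$. Then $f\not\equiv0$ and $\int f=0$, so we can fix $c_*>0$ and a nonzero $\eta\in C_c^\infty(\R^n)$ with $0\le\eta\le1$ and $f<-2c_*$ on $\supp\eta$.

Unless stated otherwise, constants depend only on $L$, $R$, $\eta$, $c_*$ and finitely many of the $C_j$. In particular, \emph{they are uniform for all obstacles in a neighborhood of $\varphi$ in $\Sch$}.

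We recall some standard facts; see \cite{BI08,CF13,RT24}. For $g$ bounded and Lipschitz, let $v_g$ be the viscosity solution of
\[\min\{(\de_t-L)v_g+g,\ v_g\}=0,\qquad v_g(0,\cdot)=0,\]
so that $v=v_f$. On bounded time intervals, $v_g$ is bounded, Lipschitz and nondecreasing in $t$. By comparison, it is the least nonnegative function satisfying $(\de_t-L)v_g\ge-g$. Consequently,
\begin{equation}\label{eq.convex}
v_{(g_1+g_2)/2}\le\tfrac12(v_{g_1}+v_{g_2}).
\end{equation}
For bounded continuous functions, linear inequalities for $\de_t-L$ hold in the viscosity sense if and only if they hold in distributions, so they can be added. Finally, the heat kernel of $L$ satisfies (see \cite{CK03})
\begin{equation}\label{eq.heat}
0\le p_t(x)\le Ct\,(t^{1/2s}+|x|)^{-n-2s}.
\end{equation}

The long jumps enter through the following observation. For any nonzero $\zeta\in C_c^\infty(\R^n)$ with $\zeta\geq0$, there are $M,c>0$ such that
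\begin{equation}\label{eq.bump}
M\zeta+L\zeta\ge c\,\omega\qquad\textrm{in }\R^n.
\end{equation}
Indeed, on $\{\zeta=0\}$ we have $L\zeta=K*\zeta\ge2c\,\omega$. The set $\{L\zeta\le c\,\omega\}$ is thus a compact subset of $\{\zeta>0\}$, and it suffices to take $M$ large.

\begin{lem}\label{lem.shift}
Let $g_1,g_2$ be bounded and Lipschitz, with $g_2\le-c_*$ on $\supp\eta$ and $g_1\ge g_2-\eps\omega$ in $\R^n$. If $\eps>0$ is small, then
\[v_{g_1}(t,x)\le v_{g_2}(t+C\eps,x)\qquad\textrm{in }[0,R]\times\R^n.\]
Moreover, there are $c_1,c_2,M>0$ such that for $h\in(0,1]$ the function
\[D_h(t,x)=v(t+h,x)-v(t,x)-c_1he^{-Mt}\eta(x)\]
is nonnegative in $[0,R]\times\R^n$, and $(\de_t-L)D_h\ge c_2h\omega$ in $\{v>0\}\cap\{t\le R\}$.
\end{lem}

\begin{proof}
If $c_1$ is small, then $(\de_t-L)(c_1t\eta)\le c_*\le-g_2$ in $[0,1]\times\supp\eta$. By comparison, $v_{g_2}(h,\cdot)\ge c_1h\eta$ for $h\le1$. Take $M$ from \eqref{eq.bump} with $\zeta=\eta$. Then
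\[V(t,x)=v_{g_2}(t+h,x)-c_1he^{-Mt}\eta(x)\]
is nonnegative, and for $t\le R$
\[(\de_t-L)V\ge-g_2+c_1he^{-Mt}(M\eta+L\eta)\ge-g_2+c_2h\omega.\]
For $h=\eps/c_2$ the right hand side is at least $-g_1$, so $V\ge v_{g_1}$. The claims on $D_h=V-v$ follow by taking $g_1=g_2=f$, since $(\de_t-L)v=-f$ in $\{v>0\}$.
\end{proof}

\begin{prop}\label{prop.semi}
There is a constant $C_0$ such that, for all $(t,x)\in\KK_R$ and all small $(\tau,h)\in\R\times\R^n$,
\begin{equation}\label{eq.semi}
v(t+\tau,x+h)+v(t-\tau,x-h)\ge2v\bigl(t-C_0(\tau^2+|h|^2),x\bigr).
\end{equation}
When $\tau=0$ this holds for all $x\in\R^n$.

Moreover, $U$ is open, the free boundary in $\{t>0\}$ is the graph of $\Gamma$ over $U$, and $\Gamma$ is locally Lipschitz and locally semiconcave in $U$.
\end{prop}

\begin{proof}
Fix $x$. For $(\theta,h)$ small, let $T(y)=x+h+(1+\theta)^{1/2s}(y-x)$ and $g_{\theta,h}=(1+\theta)f\circ T$. By the homogeneity of $K$,
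\[v_{g_{\theta,h}}(t,y)=v\bigl((1+\theta)t,T(y)\bigr).\]
By \eqref{eq.decay}, the first and second derivatives of $g_{\theta,h}(y)$ in $(\theta,h)$ are bounded by $C\omega(y)$ if $|x|\le R$. For $\theta=0$, the function $g_{0,h}$ does not depend on $x$. Hence $\bar g=\frac12(g_{\theta,h}+g_{-\theta,-h})$ satisfies $|\bar g-f|\le C(\theta^2+|h|^2)\omega$. Lemma \ref{lem.shift} and \eqref{eq.convex} give
\[v\bigl(t-C(\theta^2+|h|^2),x\bigr)\le v_{\bar g}(t,x)\le\tfrac12v(t+\theta t,x+h)+\tfrac12v(t-\theta t,x-h).\]
This is \eqref{eq.semi}, with $\theta=\tau/t$.

Lemma \ref{lem.shift} also gives $v(t,x+h)\le v(t+C|h|,x)$ for $t\le R$. Thus $\min\{\Gamma,R\}$ is Lipschitz for every $R$, so $U$ is open and the free boundary is the graph of $\Gamma$ over $U$. Now choose $t$ and $\tau$ in \eqref{eq.semi} so that $t\pm\tau=\Gamma(x\pm h)$. The left hand side vanishes and $|\tau|\le C|h|$. Therefore
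\[\Gamma(x)\ge\tfrac12\bigl(\Gamma(x+h)+\Gamma(x-h)\bigr)-C|h|^2,\]
which is the semiconcavity.
\end{proof}

We denote by $\de^+\Gamma(x)$ the superdifferential of $\Gamma$, which is nonempty for $x\in U$. After enlarging $C_0$, for $(\Gamma(x),x)\in\KK_R$ and $|y-x|$ small we have
\begin{equation}\label{eq.super}
\Gamma(y)\le\Gamma(x)+p\cdot(y-x)+C_0|y-x|^2\qquad\textrm{for all }p\in\de^+\Gamma(x).
\end{equation}
By \eqref{eq.semi}, $v$ is locally semiconvex. So the left derivative
\[w(t,x):=\de_t^-v(t,x)\]
exists at every point with $t>0$, and is left continuous in $t$.

\begin{cor}\label{cor.w}
The function $w$ has the following properties.
\begin{itemize}
\item[(a)] $c\eta\le w\le C$ in $(0,R]\times\R^n$.
\item[(b)] $w(t,\cdot)\le p_{t-t'}*w(t',\cdot)$ for $0<t'<t$, and $(\de_t-L)w=0$ in $\{v>0\}$ in the sense of distributions.
\item[(c)] In $\KK_R$, $e^{2C_0t}w$ is nondecreasing in $t$, and $D^2_xv(t,\cdot)\ge-2C_0w(t,\cdot)\,{\rm Id}$ for each $t$.
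\item[(d)] For each $\zeta\in L^1(\R^n)$, the function $t\mapsto\int w(t,\cdot)\zeta$ is continuous in $(0,\infty)$.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) holds because $D_h\ge0$ and $v$ is Lipschitz. The function $v(t,x)-v(t-h,x)$ is a subsolution of $\de_t-L$ wherever it is positive, since there $v(t,x)>0$. The maximum principle and the limit $h\downarrow0$ give the inequality in (b). The equation in (b) follows by differentiating the one for $v$. Part (c) is the infinitesimal form of \eqref{eq.semi}. Finally, for $0\le\zeta\in C_c(\R^n)$ and $t'<t$, (b) and (c) give
\[e^{-C(t-t')}\int w(t',\cdot)\zeta\le\int w(t,\cdot)\zeta\le\int w(t',\cdot)\,(p_{t-t'}*\zeta),\]
locally in time. This proves (d) for such $\zeta$, and the general case follows by density.
\end{proof}

\section{Main propositions}\label{sec3}

In this section $(t_0,x_0)\in\KK_R$ is a free boundary point, and we translate coordinates so that $x_0=0$. We use the results of Section \ref{sec2} with $2R$ in place of $R$, and we fix a small constant $r_0$ such that all the cylinders below lie in the region where they apply. For $r\le r_0$ we set
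\[\sigma(r)=\sup_{B_r}|\Gamma-t_0|,\qquad \mu(r)=\frac{\sigma(r)}{r^{2s}},\qquad W_r=\int_{\R^n}w(t_0,y)\,\omega_r(y)\,dy.\]
By Corollary \ref{cor.w}(a) and the definition of $\omega_r$,
\[c\le W_{r}\le W_{r/2}\le CW_{r}.\]
Given $r\le r_1\le r_0$, we write $\sum'$ and $\prod'$ for sums and products over the radii $\rho=2^jr$ with $j\ge1$ and $\rho\le r_1$. We will use the discrete Gronwall inequality in the following form: if $b\geq0$ and $b(r)\le C_1+C\sum'\mu(\rho)b(\rho)$ for all $r\le r_1$, then
\begin{equation}\label{eq.gronwall}
b(r)\le C_1\,{\textstyle\prod'}\bigl(1+C\mu(\rho)\bigr).
\end{equation}

\begin{lem}\label{lem.tail}
For $2r\le r_0$ the following hold.
\begin{itemize}
\item[(a)] $C^{-1}W_r\le\int w(t,\cdot)\omega_r\le CW_r$ for $|t-t_0|\le2r^{2s}$.
\item[(b)] $w(t,x)\le Cr^{2s}W_r$ for $|t-t_0|\le r^{2s}$ and $x\in B_r$.
\item[(c)] If $\sigma(2r)\le r^{2s}$, then for all $t>0$ and $x\in B_r$
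\[w(t,x)\le CW_r\bigl(t-t_0+\sigma(2r)\bigr)_+,\qquad v(t,x)\le CW_r\bigl(t-t_0+\sigma(2r)\bigr)^2_+.\]
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq.heat}, $p_\tau*\omega_r\le C\omega_r$ for $\tau\le4r^{2s}$; to see this, split the convolution at $|y|=(r+|x|)/2$. So for $t'<t$ in the time interval of (a), Corollary \ref{cor.w}(b) gives $\int w(t,\cdot)\omega_r\le C\int w(t',\cdot)\omega_r$. Conversely, by Corollary \ref{cor.w}(c) and (a),
\[\int w(t',\cdot)\omega_r\le C\int_{B_1}w(t,\cdot)\omega_r+C\le C\int w(t,\cdot)\omega_r.\]
This proves (a). Part (b) follows from (a), \eqref{eq.heat} and Corollary \ref{cor.w}(b) with $t'=t-r^{2s}$.

For (c), take $t'=t_0-\sigma(2r)$. Both $v$ and $w$ vanish in $B_{2r}$ up to time $t'$. For $t>t'$, $x\in B_r$ and $y\notin B_{2r}$ we have $p_{t-t'}(x-y)\le C(t-t')\omega_r(y)$. This gives the bound for $w$, and the one for $v$ follows by integration.
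\end{proof}

We next compare the free boundary with the zero set of the function
\[F_r(t,x)=\int_{\R^n\setminus B_{4r}}v(t,y)K(x-y)\,dy-f(x),\qquad x\in B_{2r},\]
which is smooth in $x$.

\begin{lem}\label{lem.far}
There is $\eps_1\in(0,1)$ such that, if $8r\le r_0$ and $\sigma(8r)\le\eps_1r^{2s}$, then
\begin{equation}\label{eq.Ft}
C^{-1}W_r\le\de_tF_r(t,x)\le CW_r\qquad\textrm{for }|t-t_0|\le\sigma(8r),\ x\in B_{2r}.
\end{equation}
Moreover, for all $x\in B_r$ and $\rho\le r$,
\begin{equation}\label{eq.zero}
F_r(\Gamma(x),x)\le0,\qquad\sup_{B_\rho(x)}F_r(\Gamma(x),\cdot)\ge-CW_r\,\sigma(8r)^2\rho^{-2s}.
\end{equation}
In particular,
\begin{equation}\label{eq.sigma}
\sigma(r)\le CW_r^{-1}\|F_r(t_0,\cdot)\|_{L^\infty(B_{2r})}+Cr^{-2s}\sigma(8r)^2.
\end{equation}
\end{lem}

\begin{proof}
For $x\in B_{2r}$, $\de_tF_r(t,x)$ is comparable to $\int_{\R^n\setminus B_{4r}}w(t,\cdot)\omega_r$. By Lemma \ref{lem.tail}(c),
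\[\int_{B_{4r}}w(t,\cdot)\omega_r\le Cr^{-2s}\sigma(8r)W_r\le C\eps_1W_r.\]
So \eqref{eq.Ft} follows from Lemma \ref{lem.tail}(a) if $\eps_1$ is small.

At the point $(\Gamma(x),x)$ the supersolution $v\ge0$ vanishes. Touching it from below by zero gives the first inequality in \eqref{eq.zero}.

For the second one, fix $t>\Gamma(x)$ and let $S=\sup_{B_{4r}}v(t,\cdot)$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi(0)=0$ and $\chi=1$ outside $B_1$. The function $v(t,\cdot)-S\chi((\cdot-x)/\rho)$ has a positive maximum over $\overline{B_{4r}}$, attained at some $y\in B_\rho(x)$. Since $\de_tv\ge0$, we have $Lv(t,\cdot)\ge f$ in $\{v(t,\cdot)>0\}$. Testing this inequality at $y$, we get
\[0\le CS\rho^{-2s}+F_r(t,y).\]
Now let $t\downarrow\Gamma(x)$. In the limit, $S\le CW_r\sigma(8r)^2$ by Lemma \ref{lem.tail}(c).

Finally, \eqref{eq.sigma} follows from \eqref{eq.Ft} and \eqref{eq.zero} with $\rho=r$. One uses the first inequality in \eqref{eq.zero} when $\Gamma(x)>t_0$, and the second when $\Gamma(x)<t_0$.
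\end{proof}

The first main proposition gives polynomial expansions.

\begin{prop}\label{prop.expansion}
Let $k>2s$ be an integer, and assume $\sigma(r)\le Ar^k$ for $r\le r_0$. Then, with $C$ depending also on $A$ and $k$,
\begin{equation}\label{eq.growth}
w(t,y)\le C\bigl((t-t_0)_++|y|^k\bigr),\qquad v(t_0,y)\le C|y|^{2k}
\end{equation}
for all $t>0$ and $y\in\R^n$. The polynomial
\begin{equation}\label{eq.P}
P(x)=\sum_{|\gamma|\le k}\frac{x^\gamma}{\gamma!}\left(\int_{\R^n}v(t_0,y)(\de^\gamma K)(-y)\,dy-\de^\gamma f(0)\right)
\end{equation}
is homogeneous of degree $k$, the number $m=\int w(t_0,\cdot)K$ is positive and finite, and
\begin{equation}\label{eq.expansion}
\Gamma(x)=t_0-P(x)/m+o(|x|^k).
\end{equation}
If $P\equiv0$, then $\sigma(r)=O(r^{k+1})$.
\end{prop}

\begin{proof}
\noindent{\bf Step 1: growth.} Choose $r_1=r_1(A,k)$ so small that $\mu\le\eps_1/64$ in $(0,r_1]$. We split the integral defining $W_r$ into dyadic annuli, and use Lemma \ref{lem.tail}(c) in each ball $B_{\rho/2}$. This gives
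\[W_r\le C(r_1)+C{\textstyle\sum'}\mu(\rho)W_\rho.\]
Since $\mu(\rho)\le A\rho^{k-2s}$, \eqref{eq.gronwall} shows that $W_r\le C$. Now Lemma \ref{lem.tail}(c) gives \eqref{eq.growth} for small $|y|$, and for the other $y$ it holds because $w$ and $v(t_0,\cdot)$ are bounded. As $k>2s$, the integrals defining $P$ and $m$ converge absolutely, and $m>0$ by Corollary \ref{cor.w}(a).

\vspace{2mm}

\noindent{\bf Step 2: expansion of $F_r$.} Suppose that $\sigma(r)\le Cr^\beta$ for some $\beta\ge k$, so that $v(t_0,y)\le C|y|^{2\beta}$. For $|\gamma|\le k$,
\[|\de^\gamma F_r(t_0,0)-\de^\gamma P(0)|\le\int_{B_{4r}}v(t_0,\cdot)|\de^\gamma K|\le Cr^{2\beta-2s-|\gamma|}.\]
Also $|D^{k+1}F_r(t_0,\cdot)|\le C+C\int_r^1\rho^{2\beta-2s-k-2}d\rho$ in $B_{2r}$. By Taylor's formula, for $j\le k$,
\begin{equation}\label{eq.FP}
\bigl|D^j\bigl(F_r(t_0,\cdot)-P\bigr)\bigr|\le Cr^{-j}E_\beta(r)\qquad\textrm{in }B_{2r},
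\end{equation}
where
\[E_\beta(r)=r^{2\beta-2s}+r^{k+1}\left(1+\int_r^1\rho^{2\beta-2s-k-2}\,d\rho\right).\]
In particular $E_k(r)=o(r^k)$.

Next, $\de_tF_r(t,x)\to m$ as $r\to0$, uniformly for $|t-t_0|\le\sigma(8r)$ and $x\in B_{2r}$. Indeed, for fixed $\rho$, the region $4r<|y|<\rho$ contributes at most $C\rho^{k-2s}$ to $\de_tF_r$, by \eqref{eq.growth}. The contribution of $|y|>\rho$ tends to $\int_{|y|>\rho}w(t_0,\cdot)K$, by Corollary \ref{cor.w}(d). Therefore, in the same range of $(t,x)$,
\[F_r(t,x)=P(x)+m(t-t_0)+o(r^k).\]

\vspace{2mm}

\noindent{\bf Step 3: expansion of $\Gamma$.} Fix $\theta\in(0,1)$ and use \eqref{eq.zero} with $\rho=\theta r$. Uniformly for $x\in B_r$, we get
\begin{equation}\label{eq.twosided}
P(x)-o(r^k)\le m\bigl(t_0-\Gamma(x)\bigr)\le\sup_{B_{\theta r}(x)}P+o(r^k).
\end{equation}
Suppose that the lowest nonzero homogeneous part $P_j$ of $P$ has degree $j<k$. Dividing by $r^j$ and letting $r\to0$, we find $P_j(x)\le0\le\sup_{B_\theta(x)}P_j$ for all $x\in B_1$ and all $\theta$. This forces $P_j\equiv0$, a contradiction. So $P$ is homogeneous of degree $k$. Then $\sup_{B_{\theta r}(x)}P\le P(x)+C\theta r^k$, and \eqref{eq.twosided} gives \eqref{eq.expansion}.

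Finally, assume $P\equiv0$. If $\sigma(r)\le Cr^\beta$ with $\beta\ge k$, then \eqref{eq.sigma} and \eqref{eq.FP} give
\[\sigma(r)\le CE_\beta(r)\le C\bigl(r^{k+1}+r^{\beta+(k-2s)/2}\bigr).\]
Starting from $\beta=k$, we reach the exponent $k+1$ after finitely many steps.
\end{proof}

The second proposition shows that a critical point of $\Gamma$ which is flat in the parabolic scale satisfies the previous hypothesis with $k=2$.

\begin{prop}\label{prop.flat}
There is $\eps_0\in(0,1)$ such that the following holds. Assume $0\in\de^+\Gamma(0)$ and $\mu\le\eps_0$ in $(0,r_1]$, for some $r_1\le r_0$. Then
\[\sigma(r)\le C(r_1)\,r^2\qquad\textrm{for all }r\le r_0.\]
\end{prop}

\begin{proof}
Take $\eps_0\le\eps_1/64$, and let $b(r)=\sigma(r)/r^2$. Let $8r\le r_1$. By Lemma \ref{lem.tail}(c), $v(t_0,\cdot)\le CW_\rho\sigma(\rho)^2$ in $B_{\rho/2}$ for $\rho\le r_1$. Since $W_\rho\le W_r$ for $\rho\geq r$,
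\[N:=\sup_{B_{2r}}|D^2F_r(t_0,\cdot)|\le C(r_1)+CW_r{\textstyle\sum'}\mu(\rho)b(\rho).\]
Let $\ell$ be the first order Taylor polynomial of $F_r(t_0,\cdot)$ at $0$, and set
\[\Theta=Nr^2+W_r\bigl(r^2+r^{-2s}\sigma(8r)^2\bigr).\]
By \eqref{eq.zero}, $\ell(0)\le0$. By \eqref{eq.super}, $\Gamma\le t_0+C_0r^2$ in $B_r$. Hence \eqref{eq.Ft} and the second inequality in \eqref{eq.zero} give $\sup_{B_{r/2}(x)}\ell\ge-C\Theta$ for all $x\in B_r$. That is,
\[\ell(0)-\tfrac r2|\nabla\ell|\ge-C\Theta.\]
Both terms on the left are nonpositive, so $|F_r(t_0,\cdot)|\le C\Theta$ in $B_{2r}$. Now \eqref{eq.sigma} yields
\[b(r)\le C(r_1)+C{\textstyle\sum'}\mu(\rho)b(\rho).\]
This also holds trivially for $r_1/8<r\le r_1$, and the constant in front of the sum does not depend on $r_1$.

If $\eps_0$ is small, \eqref{eq.gronwall} gives $b(r)\le C(r_1)r^{s-1}$, that is, $\mu(r)\le C(r_1)r^{1-s}$. With this information the product in \eqref{eq.gronwall} is bounded, and so is $b$.
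\end{proof}

The third proposition deals with the remaining critical points.

\begin{prop}\label{prop.nonflat}
Assume $0\in\de^+\Gamma(0)$, and that $\mu(r)>\eps_0$ for arbitrarily small~$r$. Then there is a nonempty open cone $\mathcal C\subset\R^n\setminus\{0\}$ with the following property: if $x_1,x_2$ are close enough to $0$, and $0\in\de^+\Gamma(x_1)\cap\de^+\Gamma(x_2)$, then $x_1-x_2\notin\mathcal C$.
\end{prop}

\begin{proof}
We fix a small $r$ with $\mu(r)>\eps_0$. The constants below do not depend on $r$.

\vspace{2mm}

\noindent{\bf Step 1: a lower bound for $v$.} Since $\Gamma\le t_0+C_0r^2$ in $B_r$ and $s<1$, there is $y\in B_r$ with $\Gamma(y)\le t_0-\eps_0r^{2s}$. By \eqref{eq.super}, $\Gamma\le\Gamma(y)+C_0r^2$ on one half of $B_r(y)$. So there is a ball $B_{r/2}(y')\subset B_{2r}$ in which
\[\Gamma\le t_1:=t_0-\tfrac{\eps_0}2r^{2s}.\]
Let $\zeta_0\in C_c^\infty(B_{1/2})$ be a fixed nonzero function with $0\le\zeta_0\le1$. Put $\zeta_1=\zeta_0((\cdot-y')/r)$ and $I(t)=\int w(t,\cdot)\zeta_1$. By Corollary \ref{cor.w}(b), the rescaled form of \eqref{eq.bump} and Lemma \ref{lem.tail}(a), in $(t_1,t_0)$ we have
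\[I'+Mr^{-2s}I=\int w(t,\cdot)\bigl(L\zeta_1+Mr^{-2s}\zeta_1\bigr)\ge c\,r^nW_r.\]
Thus $I(t)\ge c(t-t_1)r^nW_r$, and integrating in time,
\begin{equation}\label{eq.vlower}
\int_{B_{2r}}v(t_0,\cdot)\ge c\,r^{n+4s}W_r.
\end{equation}

\vspace{2mm}

\noindent{\bf Step 2: a lower bound for a second derivative.} By Corollary \ref{cor.w}(c) and Lemma \ref{lem.tail}(b), the function $\tilde v=v(t_0,\cdot)+Cr^{2s}W_r|x|^2$ is convex in $B_{4r}$. It is nonnegative and vanishes at $0$. Hence it is nondecreasing along rays, and its radial derivative at $\rho e$ is at least $\tilde v(2re)/(2r)$ for $|e|=1$ and $\rho\in(2r,4r)$.

Let $\zeta\in C_c^\infty(B_{3r})$ be radial and nonincreasing, with $\zeta=1$ in $B_{2r}$ and $|D^2\zeta|\le Cr^{-2}$. Then
\[\int\tilde v\,\Delta\zeta=-\int\nabla\tilde v\cdot\nabla\zeta\ge\frac cr\int_{\de B_{2r}}\tilde v\ge\frac c{r^2}\int_{B_{2r}}\tilde v.\]
So by \eqref{eq.vlower}, the matrix $N(t)=\int v(t,\cdot)D^2\zeta$ satisfies
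\[{\rm tr}\,N(t_0)\ge c\,r^{n-2+4s}W_r-Cr^{n+2s}W_r\ge\tfrac c2\,r^{n-2+4s}W_r\]
for $r$ small. Moreover, $|N'(t)|\le Cr^{n-2+2s}W_r$ for $|t-t_0|\le r^{2s}$, by Lemma \ref{lem.tail}(b). Hence there are constants $\theta,c\in(0,1/2)$ and a nonempty open cone $\mathcal C$ such that
\begin{equation}\label{eq.N}
N(t)h\cdot h\ge c\,r^{n-2+4s}W_r|h|^2\qquad\textrm{for }h\in\mathcal C,\ |t-t_0|\le\theta r^{2s}.
\end{equation}

\vspace{2mm}

\noindent{\bf Step 3: a pointwise inequality.} For $h\in\mathcal C$, let
\[Y(t,x)=\frac{v(t,x+h)+v(t,x-h)-2v\bigl(t+(C_0+1)|h|^2,x\bigr)}{|h|^2}.\]
We claim that, if $|h|$ is small enough depending on $r$, then
\begin{equation}\label{eq.Y}
Y\ge0\qquad\textrm{in }Q':=\{|t-t_0|\le\theta r^{2s}/2\}\times B_r.
\end{equation}

By \eqref{eq.semi} with $\tau=0$, the negative part $Y_-(t,x)$ is at most $4C_0+2$ times the mean of $w(\cdot,x)$ over $[t-C_0|h|^2,t+(C_0+1)|h|^2]$, for every $x\in\R^n$. So for $|t-t_0|\le\theta r^{2s}$, Lemma \ref{lem.tail} gives
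\begin{equation}\label{eq.Yminus}
Y(t,\cdot)\ge-S\ \textrm{ in }\overline{B_{4r}},\qquad\int Y_-(t,\cdot)\,\omega_r\le CW_r,
\end{equation}
with $S=Cr^{2s}W_r$. For the same times, moving the second difference onto $\zeta$ and using \eqref{eq.N}, we get
\begin{equation}\label{eq.Yplus}
\int Y(t,\cdot)\zeta\ge\frac{N(t)h\cdot h}{|h|^2}-o(1)-Cr^{n+2s}W_r\ge c\,r^{n-2+4s}W_r,
\end{equation}
where $o(1)\to0$ as $h\to0$. Finally, where $Y<0$ we have $v(t+(C_0+1)|h|^2,x)>0$. Therefore
\[(\de_t-L)Y\ge-\frac{f(x+h)+f(x-h)-2f(x)}{|h|^2}\ge-C\qquad\textrm{in }\{Y<0\}.\]

Let $\chi(t,x)\in[0,1]$ be smooth, equal to $0$ in $Q'$ and to $1$ outside $\{|t-t_0|<\theta r^{2s}\}\times B_{2r}$, with $|(\de_t-L)\chi|\le Cr^{-2s}$. Put $\tilde Y=Y+S\chi$. If \eqref{eq.Y} fails, then $\tilde Y$ has a negative minimum over $\{|t-t_0|\le\theta r^{2s}\}\times\overline{B_{4r}}$, at some point $(\bar t,\bar x)$. There $\chi<1$ by \eqref{eq.Yminus}, so the point is interior and $\bar x\in B_{2r}$. Also $Y(\bar t,\bar x)<0$, so $(\de_t-L)\tilde Y\ge-CW_r$ nearby. Touching $\tilde Y$ from below by a constant, we obtain
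\[\int_{\R^n}\bigl(\tilde Y(\bar t,y)-\tilde Y(\bar t,\bar x)\bigr)K(\bar x-y)\,dy\le CW_r.\]
The difference in the integrand is at least $Y_+(\bar t,y)$ in $B_{4r}$, and at least $-Y_-(\bar t,y)$ outside. By \eqref{eq.Yplus} and \eqref{eq.Yminus}, the integral is at least $c\,r^{2s-2}W_r-CW_r$. This is a contradiction if $r$ is small, and \eqref{eq.Y} follows.

\vspace{2mm}

\noindent{\bf Step 4: conclusion.} Suppose that $x\pm h$ are close to $0$, $h\in\mathcal C$, and $0\in\de^+\Gamma(x\pm h)$. Let $t=\min\{\Gamma(x+h),\Gamma(x-h)\}$. Then $(t,x)\in Q'$ and $v(t,x\pm h)=0$, so \eqref{eq.Y} gives $\Gamma(x)\ge t+(C_0+1)|h|^2$. On the other hand, \eqref{eq.super} gives $\Gamma(x)\le t+C_0|h|^2$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm.structure} and \ref{thm.time}}\label{sec4}

We need two lemmas, which are proved in the Appendix.

\begin{lem}\label{lem.C1}
We have $\Gamma\in C^1(U)$. If $s\ge1/2$ and $\nabla\Gamma(x_0)\ne0$, then there are $c>0$ and $\beta<1$ such that $\sup_{B_r(x_0)}v(\Gamma(x_0),\cdot)\ge c\,r^{1+\beta}$ for small $r$, and $\Gamma$ is $C^{1,\alpha}$ near $x_0$.
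\end{lem}

\begin{lem}\label{lem.sard}
Let $\kappa>1$, let $E\subset\R^d$ be bounded, and let $g:E\to\R$ satisfy $|g(x)-g(y)|\le A|x-y|^\kappa$. Then $\dim_\HH g(E)\le d/\kappa$. If $d\ge\kappa$, then $\HH^{d-\kappa}(g^{-1}(t))=0$ for a.e. $t$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm.structure}]
The first assertion follows from Proposition \ref{prop.semi} and Lemma \ref{lem.C1}. Let $(t_0,x_0)\in\Sigma\cap\KK_R$.

If $\mu(r)\le\eps_0$ for all small $r$, then $\sigma(r)=O(r^2)$ by Proposition \ref{prop.flat}. Applying Proposition \ref{prop.expansion} successively with $k=2,3,\dots$, we obtain (i) or (ii). Otherwise, since $\sigma(r)=o(r)$, we must have $s>1/2$. Then (iii) holds, because $\Gamma(x_0+x)\le t_0+C_0|x|^2$.

Recall that if each point of a set $E\subset\R^n$ is the vertex of a truncated open cone disjoint from $E$, then $E$ is covered by countably many Lipschitz hypersurfaces; see \cite[Chapter 15]{Ma95}. By Proposition \ref{prop.nonflat}, this applies to the points of type (iii).

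For the other points, let $Z_{k,j}$ be the set of $x\in Z$ such that
\[|\Gamma(x+y)-\Gamma(x)|\le j|y|^k\qquad\textrm{for }|y|\le1/j.\]
Each point $x_0$ of type (i) with degree $k$ belongs to some $Z_{k,j}$. Suppose $x_i\in Z_{k,j}\setminus\{x_0\}$, $x_i\to x_0$ and $(x_i-x_0)/|x_i-x_0|\to e$. Rescaling by $|x_i-x_0|$, we get $|q(e+y)-q(e)|\le j|y|^k$ for all $y$. Thus all derivatives of $q$ of order $k-1\geq1$ vanish at $e$. These are linear forms and not all of them are zero, so $e$ lies in a fixed hyperplane. Hence the cone criterion applies to the points of $Z_{k,j}$ of type (i) and degree $k$.

Finally, for every $k$ the points of type (ii) lie in $\bigcup_jZ_{k,j}$. By Lemma \ref{lem.sard}, their image under $\Gamma$ has dimension at most $n/k$.
\end{proof}

For $s\le1/2$ there are no points of type (iii), and Proposition \ref{prop.expansion} applies with $k=2$ at every singular point $(t_0,x_0)$. We then write
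\[P(x)=\tfrac12Hx\cdot x,\qquad H=\int_{\R^n}v(t_0,y)D^2K(x_0-y)\,dy-D^2f(x_0).\]
The point is of Morse type exactly when $\det H\ne0$. The next lemma compares two singular points, which may correspond to different obstacles. We set $\Lambda(r)=1$ if $s<1/2$, and $\Lambda(r)=|\log r|$ if $s=1/2$.

\begin{lem}\label{lem.two}
Let $s\le1/2$, $\varphi\in\Sch\setminus\{0\}$ and $R\ge2$. There are a neighborhood $\UU$ of $\varphi$ and constants $C,r_2>0$ such that the following holds.

For $i=0,1$, let $\varphi_i\in\UU$, $f_i=-L\varphi_i$, and let $(t_i,x_i)\in\KK_R$ be a singular point for $\varphi_i$, with matrix $H_i$. Then $|H_i|\le C$. If $0<r\le r_2$, $|x_1-x_0|\le r$ and $|f_1-f_0|\le r^2\omega$, then
\begin{align}
\bigl|\nabla(f_1-f_0)(x_1)-H_0(x_1-x_0)\bigr|&\le Cr^2\Lambda(r),\label{eq.two1}\\
\bigl|D^2(f_1-f_0)(x_1)+H_1-H_0\bigr|&\le Cr\Lambda(r).\label{eq.two2}
\end{align}
If in addition $\varphi_1=\varphi_0$, then
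\begin{equation}\label{eq.two0}
|t_1-t_0|\le Cr^3\Lambda(r).
\end{equation}
\end{lem}

\begin{proof}
We first claim that there are $\UU$ and $r_1$ such that $\sigma(r)\le\eps_0r$ for $r\le r_1$, at all singular points in $\KK_R$ of all obstacles in $\UU$. If not, there are obstacles converging to $\varphi$, with functions $\Gamma_j$, and points $x_j,y_j\to\bar x$ such that
\[(\Gamma_j(x_j),x_j)\in\KK_R,\qquad\nabla\Gamma_j(x_j)=0,\qquad|\nabla\Gamma_j(y_j)|\ge\eps_0.\]
By Lemma \ref{lem.shift}, $\Gamma_j\to\Gamma$ uniformly near $\bar x$. Passing to the limit in \eqref{eq.super}, we find two different elements of $\de^+\Gamma(\bar x)$. This contradicts Lemma \ref{lem.C1}.

Since $r\le r^{2s}$, Proposition \ref{prop.flat} now gives $\sigma(r)\le Cr^2$ at all these points. So Proposition \ref{prop.expansion} holds with $k=2$ and uniform constants, and $|H_i|\le C$.

Let $v_i$, $w_i$, $\Gamma_i$, $P_i$ correspond to $\varphi_i$ and $(t_i,x_i)$, and translate so that $x_0=0$. By Lemma \ref{lem.shift},
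\[v_0(t-Cr^2,\cdot)\le v_1(t,\cdot)\le v_0(t+Cr^2,\cdot).\]
Hence $|t_1-t_0|\le|\Gamma_1(x_1)-\Gamma_0(x_1)|+|\Gamma_0(x_1)-t_0|\le Cr^2$. Using \eqref{eq.growth} for $w_0$, we deduce
\begin{equation}\label{eq.diff}
|v_1(t_1,y)-v_0(t_0,y)|\le Cr^2\min\{1,|y|^2\}\qquad\textrm{for }|y|\ge4r.
\end{equation}

Define $F_r^i$ from $v_i$ and $f_i$, using in both cases the ball $B_{4r}$ centered at $x_0=0$. Note that $E_2(r)\le Cr^3\Lambda(r)$. For $j=0,1,2$ we have
\begin{align}
D^jF^0_r(t_0,x_1)&=D^jP_0(x_1)+O\bigl(r^{3-j}\Lambda(r)\bigr),\label{eq.F0}\\
D^jF^1_r(t_1,x_1)&=D^jP_1(0)+O\bigl(r^{4-2s-j}\bigr).\label{eq.F1}
\end{align}
The first line is \eqref{eq.FP}. The second follows from \eqref{eq.P} at the point $(t_1,x_1)$, since $v_1(t_1,y)\le C|y-x_1|^4$ and $B_{4r}\subset B_{5r}(x_1)$. On the other hand, \eqref{eq.diff} gives, for $j=1,2$,
\[D^jF^1_r(t_1,x_1)-D^jF^0_r(t_0,x_1)=-D^j(f_1-f_0)(x_1)+O\bigl(r^{3-j}\Lambda(r)\bigr).\]
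As $\nabla P_1(0)=0$, these three identities prove \eqref{eq.two1} and \eqref{eq.two2}.

If $\varphi_1=\varphi_0$, then \eqref{eq.two1} gives $|P_0(x_1)|\le Cr^3\Lambda(r)$. By \eqref{eq.F0} and \eqref{eq.F1} with $j=0$, both $F_r(t_0,x_1)$ and $F_r(t_1,x_1)$ are $O(r^3\Lambda(r))$. Now \eqref{eq.two0} follows from \eqref{eq.Ft}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.time}]
It is enough to consider the singular points in each $\KK_R$. Any two such points which are close enough satisfy
\[|\Gamma(x_1)-\Gamma(x_0)|\le C|x_1-x_0|^\kappa.\]
For $\kappa=2$ this is \eqref{eq.super}, applied at both points. For $s<1/2$ and $\kappa=3$ it is \eqref{eq.two0}.

By Theorem \ref{thm.structure}, the points of type (ii) occur only at a set of times of dimension zero. The remaining points are covered by countably many small pieces of Lipschitz graphs over $\R^{n-1}$. On each piece we apply Lemma \ref{lem.sard} with $d=n-1$ to the restriction of $\Gamma$ to the singular points. This gives the two general assertions.

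If $n<\kappa+1$, then $\dim_\HH\mathcal T<1$. If $n=\kappa+1$, then $\HH^0(\Sigma_t)=0$ for a.e. $t$. In both cases $\Sigma_t=\emptyset$ for a.e. $t$.
\end{proof}

\section{Proof of Theorem \ref{thm.generic}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm.generic}]
Call a singular point \emph{degenerate} if $\det H=0$. Let $\mathcal O_R$ be the set of $\varphi\in\Sch\setminus\{0\}$ with no degenerate singular points in $\KK_R$.

At a point of Morse type, the rescalings $r^{-2}(\Gamma(x_0+rx)-t_0)$ are uniformly semiconcave and converge to a nondegenerate quadratic form. Their gradients then converge locally uniformly, so the point is isolated in $\Sigma$. Since $\Sigma\cap\KK_R$ is compact, it is finite for $\varphi\in\mathcal O_R$. It remains to show that $\mathcal O_R$ is open and dense.

\vspace{2mm}

\noindent{\bf Step 1: openness.} Let $\varphi_j\to\varphi\ne0$, and let $(t_j,x_j)\in\KK_R$ be degenerate singular points for $\varphi_j$, converging to $(t_0,x_0)$. By Lemma \ref{lem.shift} and \eqref{eq.super}, $(t_0,x_0)$ is a singular point for $\varphi$. It is degenerate by \eqref{eq.two2}.

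\vspace{2mm}

\noindent{\bf Step 2: a family of perturbations.} Fix $\varphi\ne0$ and a neighborhood $\UU$ of $\varphi$, which we may assume to be as in Lemma \ref{lem.two}. Let $G(x)=e^{-|x|^2}$. The symbol of $-L$ is positive away from the origin, and so is the Fourier transform of $G$. Hence the matrix $D^2LG(0)$ is positive definite, and there is $c_3>0$ such that
\[|D^2LG(x)\xi|\ge c_3|\xi|\qquad\textrm{for }|x|\le c_3,\ \xi\in\R^n.\]
For $\rho$ small, cover $\overline{B_R}$ by at most $C\rho^{-n}$ balls $B_{c_3\rho/2}(z_i)$ with $z_i\in\overline{B_R}$. Consider the obstacles
\[\varphi_\xi(x)=\varphi(x)+\rho^{1+2s}\sum_i\xi_i\cdot(\nabla G)\Bigl(\frac{x-z_i}\rho\Bigr),\qquad\xi_i\in\R^n,\quad|\xi_i|\le\rho^k.\]
We fix $k$ so large that all of them belong to $\UU$ when $\rho$ is small. Then we put
\[\delta=\rho^{3kn+3}.\]
We will show that $\varphi_\xi\in\mathcal O_R$ for most $\xi$ if $\rho$ is small. Constants below do not depend on~$\rho$.

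Cover $\overline{B_R}$ by at most $C\delta^{-n}$ closed cubes of diameter $\delta$, each of which meets $\overline{B_R}$. Fix one such cube $Q$. It is contained in some $B_{c_3\rho}(z_i)$. We freeze all the parameters except $\xi_i$, and we say that a value of $\xi_i$ is \emph{bad} if $\varphi_\xi$ has a degenerate singular point $(t,x)\in\KK_R$ with $x\in Q$. For each bad value we select one such point.

\vspace{2mm}

\noindent{\bf Step 3: the bad values.} Let $\xi_i,\xi_i'$ be bad values, with points $x,x'\in Q$, matrices $H,H'$ and data $f,f'$. Write $\Delta=|\xi_i-\xi_i'|$. By scaling and by \eqref{eq.decay} for $LG$,
\[|f'-f|\le C\rho\Delta\,\omega,\qquad|D^2(f'-f)|\le C\Delta/\rho,\qquad|\nabla(f'-f)(x')|\ge c_3\Delta.\]
We apply Lemma \ref{lem.two} with $r^2=C\rho\Delta+\delta^2$, so that $\Lambda(r)\le|\log\delta|$. From \eqref{eq.two1},
\[c_3\Delta\le|H(x'-x)|+C(\rho\Delta+\delta^2)|\log\delta|.\]
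Since $\rho|\log\delta|\to0$ as $\rho\to0$, this gives
\begin{equation}\label{eq.Delta}
\Delta\le C|H(x'-x)|+C\delta^2|\log\delta|.
\end{equation}
In particular $\Delta\le C\delta$ and $r\le C\delta^{1/2}$. Then \eqref{eq.two2} yields
\begin{equation}\label{eq.HH}
|H'-H|\le C\delta/\rho+C\delta^{1/2}|\log\delta|\le C\delta^{1/3}.
\end{equation}

If there are bad values, fix one of them, with matrix $H^*$, and a unit vector $e$ such that $H^*e=0$. Cover $Q$ by at most $C\delta^{-(n-1)/3}$ boxes with one side of length $\delta$ parallel to $e$, and the other sides of length $\delta^{4/3}$. If the points $x,x'$ of two bad values lie in the same box, then by \eqref{eq.HH}
\[|H(x'-x)|\le|H^*(x'-x)|+|H-H^*|\,\delta\le C\delta^{4/3}.\]
Hence $\Delta\le C\delta^{4/3}$, by \eqref{eq.Delta}. It follows that the set of bad values has measure at most
\[C\delta^{-(n-1)/3}\,\delta^{4n/3}=C\delta^{n+1/3}.\]

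\vspace{2mm}

\noindent{\bf Step 4: density.} Choose the $\xi_i$ independently and uniformly in $\overline{B_{\rho^k}}$. The event that $\varphi_\xi$ has a degenerate singular point $(t,x)\in\KK_R$ with $x\in Q$ is closed, by the argument of Step 1. By Step 3 and Fubini's theorem, its probability is at most $C\delta^{n+1/3}\rho^{-kn}$. Summing over the cubes, we find that $\varphi_\xi\notin\mathcal O_R$ with probability at most
\[C\delta^{1/3}\rho^{-kn}=C\rho.\]
For $\rho$ small this is less than $1$, so $\mathcal O_R$ meets $\UU$.

Thus each $\mathcal O_R$ is open and dense, and $\bigcap_{R=2}^\infty\mathcal O_R$ is the required residual set.
\end{proof}

\section{Appendix}

Here we prove Lemmas \ref{lem.C1} and \ref{lem.sard}. For $s\ge1/2$, the first one uses the following result.

\begin{thm}[{\cite[Corollaries 1.3 and 1.4]{FRS23}}]\label{thm.FRS}
Let $s\ge1/2$, let $L$ be as in \eqref{eq.L} (with $a$ constant if $s=1/2$), and let $u$ solve \eqref{eq.main} with $\|\varphi\|_{C^4(\R^n)}<\infty$. Let $(t_0,x_0)$ be a free boundary point with $t_0>0$. Then either the free boundary is a $C^{1,\alpha}$ hypersurface of space-time near $(t_0,x_0)$, or
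\[u-\varphi\le C_\eps r^{2-\eps}\qquad\textrm{in }(t_0-r^{2s},t_0+r^{2s})\times B_r(x_0)\]
for all $\eps>0$ and all small $r$.
\end{thm}

\begin{proof}[Proof of Lemma \ref{lem.C1}]
A semiconcave function which is differentiable everywhere is $C^1$, so it suffices to work at one point $x_0=0$, with $t_0=\Gamma(0)$. If $s<1/2$, differentiability follows from Proposition \ref{prop.expansion} with $k=1$, since $\Gamma$ is Lipschitz.

Let $s\ge1/2$. If $\de^+\Gamma(0)=\{0\}$, then $\Gamma$ is differentiable at $0$. So assume that there is $p\in\de^+\Gamma(0)\setminus\{0\}$, and set
\[\psi(t,x)=t-t_0-p\cdot x-C_1|x|^2.\]
Take $C_1\ge C_0$ large and then $\tau>0$ small. For $t\in[t_0-\tau,t_0]$, the set $\{\psi(t,\cdot)>0\}$ is a small ball close to the origin, and $|\nabla\psi|\ge|p|/2$ near its boundary. By \eqref{eq.super}, $v(t,\cdot)>0$ in this ball.

For $\beta\in(s,1)$ and $|e|=1$, let $c_\beta(e)$ be the value of $L(1+e\cdot y)_+^\beta$ at $y=0$. Then $\min_ec_\beta(e)>0$, and for $s=1/2$ this minimum tends to $\infty$ as $\beta\to1$; see \cite[Section 2]{RS16}. At a point where $\psi>0$ is small, put $\ell=\psi/|\nabla\psi|$ and $e=\nabla\psi/|\nabla\psi|$. Then
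\[\frac{\psi(t,x+\ell y)}{\psi(t,x)}=1+e\cdot y-C_1\frac{\psi(t,x)}{|\nabla\psi(t,x)|^2}|y|^2.\]
By scaling and dominated convergence, as $\psi\downarrow0$ we have
\[(\de_t-L)\psi_+^\beta=\beta\psi^{\beta-1}-\bigl(c_\beta(e)+o(1)\bigr)|\nabla\psi|^{2s}\psi^{\beta-2s}.\]
This is negative for small $\psi$, provided we take $\beta$ close enough to $1$ when $s=1/2$. Therefore $\Phi=(t-t_0+\tau)_+\psi_+^\beta$ satisfies $(\de_t-L)\Phi\le C$ in $\{\Phi>0\}\cap\{t\le t_0\}$.

Comparing with the function $D_h$ of Lemma \ref{lem.shift}, we get $D_h\ge ch\Phi$ for $t\le t_0$, with $c>0$ independent of $h$. So $\de_tv\ge c\Phi$, and integrating in time,
\[v(t_0,x)\ge c\,\psi(t_0,x)_+^{1+\beta}\qquad\textrm{for }|x|\textrm{ small}.\]
Thus $\sup_{B_r}v(t_0,\cdot)\ge c\,r^{1+\beta}$, which excludes the second alternative of Theorem \ref{thm.FRS}. The graph of the Lipschitz function $\Gamma$ is then a $C^{1,\alpha}$ hypersurface near $(t_0,0)$, and so $\Gamma\in C^{1,\alpha}$ near $0$.
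\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.sard}]
We may assume that $E$ is compact. Covering it by $Cr^{-d}$ balls of radius $r$ gives the bound on the dimension.

Let $d\ge\kappa$, let $x\in E$ be a point of Lebesgue density one, and fix an integer $N\geq1$. If $y\in E$ is close enough to $x$, then each point $x+\frac jN(y-x)$, $0\le j\le N$, lies within $|y-x|/N$ of $E$. Adding the increments of $g$ along the resulting chain,
\[|g(y)-g(x)|\le AN\bigl(3|y-x|/N\bigr)^\kappa.\]
Since $\kappa>1$ and $N$ is arbitrary, $\osc_{E\cap B_r(x)}g=o(r^\kappa)$.

Given $\eps\in(0,1)$, by Vitali's theorem we cover almost all of $E$ by disjoint balls of radii $r_i<\eps$ in which the oscillation of $g$ is at most $\eps r_i^\kappa$. We cover the remaining null set by balls of radii $r_i<\eps$ with $\sum r_i^d\le\eps$. For each of these balls $B_i$, let $I_i$ be the smallest interval containing $g(E\cap B_i)$. Then $h_\eps=\sum_ir_i^{d-\kappa}\mathbf 1_{I_i}$ satisfies
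\[\int_\R h_\eps\le C\eps,\qquad\HH^{d-\kappa}_{2\eps}\bigl(g^{-1}(t)\bigr)\le Ch_\eps(t)\quad\textrm{for all }t.\]
By Fatou's lemma, $\liminf_{j\to\infty}h_{1/j}(t)=0$ for a.e. $t$, and for these $t$ we have $\HH^{d-\kappa}(g^{-1}(t))=0$.
\end{proof}

\begin{thebibliography}{ACM26}

\bibitem[ACM18]{ACM18} I. Athanasopoulos, L. Caffarelli, E. Milakis, \emph{On the regularity of the non-dynamic parabolic fractional obstacle problem}, J. Differential Equations 265 (2018), 2614-2647.

\bibitem[ACM26]{ACM26} I. Athanasopoulos, L. Caffarelli, E. Milakis, \emph{Optimality in nonlocal time-dependent obstacle problems}, arXiv:2601.10417.

\bibitem[BI08]{BI08} G. Barles, C. Imbert, \emph{Second-order elliptic integro-differential equations: viscosity solutions' theory revisited}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 567-585.

\bibitem[BFR18]{BFR18} B. Barrios, A. Figalli, X. Ros-Oton, \emph{Free boundary regularity in the parabolic fractional obstacle problem}, Comm. Pure Appl. Math. 71 (2018), 2129-2159.

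\bibitem[Ba93]{Ba93} S. M. Bates, \emph{Toward a precise smoothness hypothesis in Sard's theorem}, Proc. Amer. Math. Soc. 117 (1993), 279-283.

\bibitem[BC81]{BC81} P. B\'enilan, M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in ``Contributions to Analysis and Geometry'', Johns Hopkins Univ. Press, 1981, 23-39.

\bibitem[CF13]{CF13} L. Caffarelli, A. Figalli, \emph{Regularity of solutions to the parabolic fractional obstacle problem}, J. Reine Angew. Math. 680 (2013), 191-233.

\bibitem[CRS17]{CRS17} L. Caffarelli, X. Ros-Oton, J. Serra, \emph{Obstacle problems for integro-differential operators: regularity of solutions and free boundaries}, Invent. Math. 208 (2017), 1155-1211.

\bibitem[CK03]{CK03} Z.-Q. Chen, T. Kumagai, \emph{Heat kernel estimates for stable-like processes on $d$-sets}, Stochastic Process. Appl. 108 (2003), 27-62.

\bibitem[CT04]{CT04} R. Cont, P. Tankov, \emph{Financial Modelling with Jump Processes}, Chapman \& Hall/CRC, 2004.

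\bibitem[DEV21]{DEV21} F. del Teso, J. Endal, J. L. V\'azquez, \emph{The one-phase fractional Stefan problem}, Math. Models Methods Appl. Sci. 31 (2021), 83-131.

\bibitem[FR21]{FR21} X. Fern\'andez-Real, X. Ros-Oton, \emph{Free boundary regularity for almost every solution to the Signorini problem}, Arch. Ration. Mech. Anal. 240 (2021), 419-466.

\bibitem[FT23]{FT23} X. Fern\'andez-Real, C. Torres-Latorre, \emph{Generic regularity of free boundaries for the thin obstacle problem}, Adv. Math. 433 (2023).

\bibitem[FRS20]{FRS20} A. Figalli, X. Ros-Oton, J. Serra, \emph{Generic regularity of free boundaries for the obstacle problem}, Publ. Math. IH\'ES 132 (2020), 181-292.

\bibitem[FRS23]{FRS23} A. Figalli, X. Ros-Oton, J. Serra, \emph{Regularity theory for nonlocal obstacle problems with critical and subcritical scaling}, arXiv:2306.16008.

\bibitem[FRS24]{FRS24} A. Figalli, X. Ros-Oton, J. Serra, \emph{The singular set in the Stefan problem}, J. Amer. Math. Soc. 37 (2024), 305-389.

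\bibitem[Ku22]{Ku22} T. Kukuljan, \emph{$C^{2,\alpha}$ regularity of free boundaries in parabolic non-local obstacle problems}, arXiv:2203.04055.

\bibitem[MR26]{MR26} A. Mart\'inez, X. Ros-Oton, \emph{Dimension of the singular set in the parabolic obstacle problem}, arXiv:2603.06352.

\bibitem[Ma95]{Ma95} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem[Mo01]{Mo01} C. G. Moreira, \emph{Hausdorff measures and the Morse-Sard theorem}, Publ. Mat. 45 (2001), 149-162.

\bibitem[RS16]{RS16} X. Ros-Oton, J. Serra, \emph{Boundary regularity for fully nonlinear integro-differential equations}, Duke Math. J. 165 (2016), 2079-2154.

\bibitem[RT24]{RT24} X. Ros-Oton, C. Torres-Latorre, \emph{Optimal regularity for supercritical parabolic obstacle problems}, Comm. Pure Appl. Math. 77 (2024), 1724-1765.

\bibitem[RV18]{RV18} X. Ros-Oton, H. Vivas, \emph{Higher-order boundary regularity estimates for nonlocal parabolic equations}, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1711.02075.

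\bibitem[Yo83]{Yo83} Y. Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. 264 (1983), 495-515.

\end{thebibliography}
\end{document}
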